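\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\Mc{\mathfrak M_c}
\def\Mt{\widetilde{\mathfrak M}_c}
\def\Mb{\mathfrak M_c^{\mathrm b}}
\def\C{\tilde C}
\def\Z{\tilde Z}
\def\ale{\lesssim}
\def\HP{\mathrm{HP}}
\def\cD{\mathcal D}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cR{\mathcal R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A Fitting--Engel theorem]{A Fitting--Engel Theorem under a Weak Chain Condition on Centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suppose that the indices in every chain $C_G(g_0)\ge C_G(g_0,g_1)\ge\cdots$ are eventually bounded. Then the Fitting subgroup of $G$ is nilpotent and equals the set of bounded left Engel elements, while the Hirsch--Plotkin radical is soluble, hypercentral, and equals the set of all left Engel elements. In particular, $n$-Engel groups with a simple theory are nilpotent, and Engel groups with the minimal condition on centralizers are locally nilpotent.
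\end{abstract}
\maketitle

\section{Introduction}
The nilpotent normal subgroups of a group $G$ generate its {\em Fitting subgroup} $F(G)$. This group is always locally nilpotent, and chain conditions on centralizers tend to make it nilpotent. Such conditions can be phrased in terms of the indices
$$d_i=|C_G(g_j:j<i):C_G(g_j:j\le i)|$$
attached to a sequence $(g_i:i<\omega)$ in $G$. The minimal condition on centralizers $\Mc$ says that, for every sequence, $d_i=1$ from some point on. Under this condition $F(G)$ is nilpotent by a theorem of Derakhshan and Wagner \cite{DW}, which followed work of Bryant \cite{Br} on periodic groups and of Poizat and Wagner \cite{PoW,W95} on stable groups. The condition $\Mt$ asks for a constant $m$ such that no sequence has $d_i\ge m$ for all $i\le m$. It holds for groups type-definable in a simple theory, and Palac\'in and Wagner \cite{PW} proved that these have a nilpotent Fitting subgroup. Hempel \cite{He} obtained the same conclusion when all definable sections satisfy $\Mt$, and Hempel and Karhum\"aki \cite{HK} have recently obtained it for all $\Mt$-groups.

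We shall weaken the hypothesis of these theorems and strengthen their conclusion. Our only assumption, denoted $\Mb$, is that for every sequence the $d_i$ are {\em eventually bounded}, with a bound which may depend on the sequence. It follows from each of $\Mc$ and $\Mt$. We prove (Theorem \ref{main}) that the bounded left Engel elements of an $\Mb$-group form a nilpotent subgroup, which is therefore $F(G)$, and that its left Engel elements form a soluble hypercentral subgroup, which is therefore the Hirsch--Plotkin radical $\HP(G)$. The additional difficulty is that a group generated by Engel elements, unlike $F(G)$, is not known in advance to be locally nilpotent.

For $\Mc$-groups, Wagner \cite[Corollary 2.5]{W99} identified $F(G)$ with the set of bounded left Engel elements, and Bludov \cite{Bl} showed that local nilpotency implies hypercentrality. Abdollahi \cite[Section 3.1.2]{Ab} deduced from \cite{W99} that left Engel elements of prime power order in an $\Mc$-group lie in $\HP(G)$, and asked whether all left Engel elements do. Theorem \ref{main} answers this positively. For $\Mt$-groups, the arguments of \cite{HK} treat bounded Engel conditions in groups which are already soluble or locally nilpotent. Whether an $n$-Engel group with a simple theory is locally nilpotent is recorded as open by d'Elb\'ee, Davoust and Tindzogho Ntsiri \cite[Section 1.1]{DDT}. We show that it is nilpotent (Corollary \ref{simple}); their corresponding conjecture for NIP groups is not addressed here.

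The proof in \cite{PW} encloses soluble and nilpotent subgroups in relatively definable ones, following Milliet \cite{Mi}, and uses the chain condition in quotients. Such quotients are not available to us. Instead we enclose a locally nilpotent group $U$ generated by Engel elements in a soluble group which is invariant under the normalizer of {\em every sufficiently large subgroup} of $U$ (Proposition \ref{envelope}). For nilpotent subgroups of $\Mc$-groups, this should be compared with the envelopes of Alt\i nel and Baginski \cite{AB}. The main step is Lemma \ref{key}, where a commutator pairing stands in for the chain condition modulo the centre. The envelopes then allow us to run the classical argument of Baer \cite{B57} and Plotkin on maximal intersections, although the maximal condition fails.

Our conventions are $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$, $[g,_0x]=g$ and $[g,_{n+1}x]=[[g,_nx],x]$. An element $x$ is {\em left Engel} if for each $g\in G$ there is $n$ with $[g,_nx]=1$. It is {\em left $n$-Engel} if one $n$ works for all $g$, and {\em bounded left Engel} if it is left $n$-Engel for some $n$. The sets of left Engel and of bounded left Engel elements are $L(G)$ and $\bar L(G)$. The radical $\HP(G)$ is the largest locally nilpotent normal subgroup, and in any group $\HP(G)\subseteq L(G)$ and $F(G)\subseteq\bar L(G)$; see \cite[Chapter 12]{Ro}. Model theory is needed only in the last section.

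\section{Almost a chain condition}
We write $H\ale K$ if $|H:H\cap K|$ is finite, and $H\sim K$ if $H\ale K\ale H$. The {\em almost centralizer} of $K$ in $H$ is the subgroup
$$\C_H(K)=\{h\in H:|K:C_K(h)|\text{ is finite}\}.$$
It depends on $K$ only up to $\sim$. We put $\Z(K)=\C_K(K)$. If a subgroup $A$ and a subset $J$ normalize a subgroup $B$, then
$$C_A(J/B)=\{a\in A:[a,j]\in B\text{ for all }j\in J\}$$
is a subgroup of $A$. When $B$ and $J$ are finite, it contains $C_A(J)$ with finite index. In particular, $g\in\C_G(A)$ whenever all $[a,g]$ with $a\in A$ lie in a finite set.

\begin{definition}
A group $G$ is an {\em $\Mb$-group} if for every sequence $(g_i:i<\omega)$ in $G$ there is $d<\omega$ such that
$$|C_G(g_j:j<i):C_G(g_j:j\le i)|\le d$$
for all but finitely many $i$.
\end{definition}

The class of $\Mb$-groups is closed under subgroups and finite direct products, and contains all $\Mc$-groups. It also contains all $\Mt$-groups: if $d_i\ge m$ for infinitely many $i$, we may delete the other terms of the sequence without decreasing the remaining indices.

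\begin{example}
Let $P$ be an infinite extraspecial $p$-group. All indices $d_i$ in $P$ are at most $p$, but $P$ is not $\Mc$. Let $\Gamma$ be the free product of the finite direct powers of a free group of rank two. It is $\Mc$ but not $\Mt$. Thus $P\times\Gamma$ is an $\Mb$-group which satisfies neither of the older conditions.

On the other hand, ``bounded'' cannot be relaxed to ``finite''. In the restricted direct product of the unitriangular groups $\mathrm{UT}_n(\mathbb F_p)$, $n<\omega$, all $d_i$ are finite. This group is its own Fitting subgroup, and is not even soluble.
\end{example}

\begin{lemma}\label{base}
Let $G$ be an $\Mb$-group.
\begin{enumerate}
\item Every $X\subseteq G$ has a finite subset $J$ such that $|C_G(J):C_G(J,x)|$ has a finite bound independent of $x\in X$.
\item For $K\le G$, the index $|K:C_K(g)|$ has a finite bound independent of $g\in\C_G(K)$.
\item For $Q\le G$, every non-empty family of groups of the form $\C_Q(K)$, with $K\le G$, has a maximal element.
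\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, we can choose $g_i\in X$ inductively with $d_i>i$. Now let $X$ and $J$ be as in (1), with bound $d$. If $J\subseteq\C_G(K)$, then
$$|K:C_K(x)|\le d\cdot|K:C_K(J)|<\infty\quad\text{for all }x\in X.$$
Taking $X=\C_G(K)$ gives (2). Taking for $X$ the union of an ascending chain of groups $\C_Q(K_i)$ shows that the chain is stationary, which gives (3).
\end{proof}

We need two classical results.

\begin{fact}[{\cite[Lemma 4.1]{Ne}}]\label{cover}
A group is not the union of finitely many cosets of subgroups of infinite index.
\end{fact}

\begin{fact}[\cite{B52,Ros}]\label{comm}
If one of the subgroups $H$, $K$ normalizes the other and $\{[k,h]:k\in K,\,h\in H\}$ is finite, then $[K,H]$ is finite.
\end{fact}

The first half of the next proposition is the symmetry of almost centralizers, found in \cite{PW} for simple theories. Given Lemma \ref{base}(2), it is a case of \cite[Lemma 2.5]{HK}. The second half is a variant of \cite[Theorem 2.27]{He}, by an argument going back to Neumann \cite{Ne}. We include the short proofs.

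\begin{proposition}\label{sym}
Let $H$ and $K$ be subgroups of an $\Mb$-group $G$ with $H\le\C_G(K)$. Then $K_0=\C_K(H)$ has finite index in $K$. If one of $H$, $K$ normalizes the other, then $[K_0,H]$ is finite.
\end{proposition}
\begin{proof}
Choose $m$ with $|K:C_K(h)|\le m$ for all $h\in H$. For any $k_0,\dots,k_m\in K$ we then have $H=\bigcup_{i\ne j}C_H(k_i^{-1}k_j)$. By Fact \ref{cover} some $k_i^{-1}k_j$ with $i\neq j$ lies in $K_0$. Hence $|K:K_0|\le m$.

For $h\in H$ the set $\Sigma(h)=\{[k,h]:k\in K_0\}$ has at most $m$ elements. Choose $h_0$ for which its size is maximal, say $\Sigma(h_0)=\{[k_i,h_0]:i<r\}$ with $k_i\in K_0$. The group $H_0=C_H(k_i:i<r)$ has finite index in $H$. For $c\in H_0$ we have $[k_i,ch_0]=[k_i,h_0]$, so $\Sigma(ch_0)=\Sigma(h_0)$ by maximality. The identity
$$[k,ch]=[k,h]\,[k,c]^h$$
with $h=h_0$ shows that $\bigcup_{c\in H_0}\Sigma(c)$ is finite. With $h$ ranging over a transversal of $H_0$, it then shows that $\bigcup_{h\in H}\Sigma(h)$ is finite. Now apply Fact \ref{comm} to $K_0$ and $H$.
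\end{proof}

\begin{remark}\label{centre}
As in \cite{PW}, it follows that every $R\le G$ has a characteristic subgroup $R_0$ of finite index with $[R_0,\Z(R_0)]$ finite. Indeed, take $R_0=\C_R(\Z(R))$ and note that $\Z(R_0)\le\Z(R)$.
\end{remark}

We end the section with what we need about Engel elements.

\begin{fact}[{\cite{B57,Gr}; see \cite[Section 12.3]{Ro}}]\label{engel}
If $H$ is finite, then $L(H)=F(H)$. If $H$ is soluble, then $L(H)=\HP(H)$, and $\bar L(H)$ is a subgroup.
\end{fact}

Consequently, a soluble-by-finite group generated by left Engel elements is soluble and locally nilpotent.

\begin{definition}
Put $L=L(G)$; this set is closed under conjugation. A subgroup $H\le G$ is an {\em $L$-subgroup} if $H=\langle L\cap H\rangle$. We denote by $\cN$ the family of locally nilpotent $L$-subgroups of $G$.
\end{definition}

The following form of the normalizer condition is standard.

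\begin{lemma}\label{norm}
If $I<K$ are $L$-subgroups and $K$ is nilpotent, then some $x\in(L\cap K)\setminus I$ normalizes $I$.
\end{lemma}
\begin{proof}
Take a subnormal series $I=I_0\unlhd\cdots\unlhd I_r=K$, and $j$ minimal such that there is $x\in(L\cap I_{j+1})\setminus I$. Then $x$ normalizes $L\cap I_j=L\cap I$, which generates $I$.
\end{proof}

\section{Nilpotency in $\Mb$-groups}
Throughout this section $G$ is an $\Mb$-group. Until the end of the proof of Proposition \ref{envelope} we fix $U\in\cN$, and the letter $J$ always denotes a finite subset of $U$.

\begin{definition}
Put $Y(J)=\{y\in G:J^y\cup J^{y^{-1}}\subseteq U\}$. A subgroup of $G$ is {\em rigid} (for $U$) if it is normalized by $Y(J)$ for some $J$. The family of rigid subgroups containing $U$ is denoted by $\cD$.
\end{definition}

The set $Y(J)$ contains $U$ and is closed under inversion, and $Y(J')\subseteq Y(J)$ if $J\subseteq\langle J'\rangle$. So rigid subgroups are $U$-invariant, and finitely many of them are normalized by a common $Y(J)$. Hence any subgroup obtained from rigid ones by taking finite intersections, joins, commutators, normalizers, (relative or almost) centralizers, or characteristic subgroups is rigid. In particular, $N_G(A)\in\cD$ for every rigid $A$. If $U=G$, then rigid just means normal.

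In general $U$ need not be rigid, so centralizers of $U$ require an argument.

\begin{lemma}\label{stab}
Let $B\unlhd A$ and $Q$ be rigid, and let $\Phi$ be one of the maps $J\mapsto C_A(J/B)$ and $J\mapsto\C_Q(C_A(J/B))$. If $\Phi(J)=\Phi(J_0)$ for all $J\supseteq J_0$, then $\Phi(J_0)$ is rigid.
\end{lemma}
\begin{proof}
Enlarge $J_0$ so that $Y(J_0)$ normalizes $A$, $B$ and $Q$, and let $y\in Y(J_0)$. The first map is decreasing, so in that case
$$\Phi(J_0)=\Phi(J_0\cup J_0^y)\le\Phi(J_0^y)=\Phi(J_0)^y.$$
The second map is increasing, and gives the opposite inclusion. In either case the same holds for $y^{-1}$, whence $\Phi(J_0)^y=\Phi(J_0)$.
\end{proof}

\begin{lemma}\label{fixed}
Let $B\unlhd A$ be rigid with $B\ne A$. Then $C_A(J/B)>B$ for every $J$. If $C_A(U/B)$ has finite index in $C_A(J/B)$ for some $J$, then $C_A(U/B)$ is rigid and properly contains $B$.
\end{lemma}
\begin{proof}
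The set $J$ lies in a finitely generated $L$-subgroup $K\le U$. This group is nilpotent and satisfies the maximal condition on subgroups. So Lemma \ref{norm} yields a series $1=K_0<\cdots<K_r=K$ with $K_{i+1}=K_i\langle x_i\rangle$, where $x_i\in L$ normalizes $K_i$. Suppose $a\in C_A(K_i/B)\setminus B$. All the $[a,_kx_i]$ lie in the $x_i$-invariant group $C_A(K_i/B)$, and they are eventually trivial. The last one outside $B$ belongs to $C_A(K_{i+1}/B)$. By induction $C_A(K/B)>B$, which proves the first assertion.

Under the hypothesis of the second, we can enlarge $J$ until $C_A(J/B)=C_A(U/B)$. Then Lemma \ref{stab} applies.
\end{proof}

In an $\Mc$-group, $C_G(U)=C_G(J)$ for some $J$. Here is our substitute.

\begin{lemma}\label{D0}
There are $D_0\in\cD$, a finite rigid subgroup $N_0\unlhd D_0$ and a finite $J_0\subseteq U$ such that $C_{D_0}(J_0)\ale C_{D_0}(U/N_0)$.
\end{lemma}
\begin{proof}
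By Lemma \ref{base}(1) there is $J_0$ such that $D_0=\C_G(C_G(J_0))$ contains $U$. Let $y\in Y(J_0)$. As $J_0^y$ is a finite subset of $U$, we have $C_G(J_0)\ale C_G(J_0^y)=C_G(J_0)^y$, and likewise for $y^{-1}$. So $C_G(J_0)^y\sim C_G(J_0)$, and $y$ normalizes $D_0$. Thus $D_0\in\cD$.

By Proposition \ref{sym} for $H=D_0$ and $K=C_{D_0}(J_0)$, there is $Z\le D_0$ with $Z\sim C_{D_0}(J_0)$ and $[Z,D_0]$ finite. Choose such a $Z$ with $N_0=[Z,D_0]$ of least order. For $y\in Y(J_0)$ the group $Z\cap Z^y$ is another candidate, so $N_0=[Z\cap Z^y,D_0]\le N_0^y$, and equality holds by finiteness. Hence $N_0$ is rigid. It is normal in $D_0$, and $Z\le C_{D_0}(U/N_0)$.
\end{proof}

We fix such $D_0$, $N_0$ and $J_0$. The next lemma finds rigid fixed points of $U$ in a quotient for which no chain condition is assumed.

\begin{lemma}\label{key}
Let $R\le D_0$ be rigid and put $W=\Z(R)$. Suppose that $W\ne R$, that $[R,W]$ is finite, and that $\C_R(R\cap D)=W$ for all $D\in\cD$. Then there is a rigid $T$ with $W<T\le R$ and $[T,U]\le W$.
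\end{lemma}
\begin{proof}
Suppose not. Let $\cM$ be the family of rigid $M$ with $W<M\le R$; it contains $R$. By Lemma \ref{fixed},
\begin{equation}\label{inf}
|C_M(J/W):C_M(U/W)|\text{ is infinite for all $M\in\cM$ and all $J$.}
\end{equation}
In particular $C_M(J/W)/W$ and $M/W$ are infinite.

By Lemma \ref{base}(3), choose $M^*\in\cM$ with $\C_R(M^*)$ maximal, and put
$$Q=N_R(M^*),\qquad C=\C_Q(M^*),\qquad M=\C_{M^*}(C).$$
These groups are rigid, $C$ and $M$ are normal in $Q$, and $W\le M$. By Proposition \ref{sym}, both $|M^*:M|$ and $[M,C]$ are finite. As $M^*/W$ is infinite, $M\in\cM$. Since $N_G(M^*)\in\cD$, we have $\C_R(Q)=W<M\le\C_R(C)$, whence $C\ne Q$. Finally, the choice of $M^*$ implies that
\begin{equation}\label{max}
\C_Q(M_1)=C\quad\text{for all $M_1\in\cM$ with $M_1\le M$.}
\end{equation}

{\em The pairing.} Put $N=[M,C]\,[R,W]\,(N_0\cap M)$, a finite rigid normal subgroup of $Q$, and write $\equiv$ for congruence modulo $N$. Modulo $N$, the group $W$ is central in $Q$, and $C$ centralizes $M$. So for $t\in M$ and $s\in Q$, the class of $[t,s]\in M$ modulo $N$ depends only on $tW$ and $sC$. By Lemma \ref{D0},
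$$C_M(J_0/N)\sim C_M(J_0)\ale C_M(U/N_0)\le C_M(U/N).$$
We can therefore choose $J\supseteq J_0$ with $C_M(J/N)=C_M(U/N)$. Enlarging $J$ by Lemma \ref{base}(3), we may also assume that
$$C_1=\C_Q(C_M(J/W))$$
does not change when $J$ is enlarged further. Then $C_1$ is rigid by Lemma \ref{stab}, and $C\le C_1$.

Let $t\in C_M(J/W)$ and $s\in C_Q(J/C)$. For $j\in J$ we have $[t,s]^j=[t^j,s^j]\equiv[t,s]$. So $[t,s]$ lies in $C_M(J/N)=C_M(U/N)$, that is,
\begin{equation}\label{pair}
[t^u,s^u]\equiv[t,s]\quad\text{for all }t\in C_M(J/W),\ s\in C_Q(J/C),\ u\in U.
\end{equation}
We shall use this once in each variable.

{\em Fixed points in $Q/C$.} First, $C_1/C$ is finite. Indeed, $M_1=\C_M(C_1)$ is rigid and contains $W$, and $C_M(J/W)\ale M_1$ by Proposition \ref{sym}. As $C_M(J/W)/W$ is infinite, $M_1\in\cM$. Proposition \ref{sym} and (\ref{max}) now give $C_1\ale\C_Q(M_1)=C$.

Let $s\in C_Q(J/C)$ and $u\in U$. For all $t\in C_M(J\cup\{u\}/W)$ we have $t^u\in tW$, so (\ref{pair}) gives
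$$[t,s^u]\equiv[t^u,s^u]\equiv[t,s].$$
Thus $s^us^{-1}$ centralizes $C_M(J\cup\{u\}/W)$ modulo the finite group $N$, and therefore $s^us^{-1}\in C_1$.

If $C_1=C$, this says that $C_Q(J/C)=C_Q(U/C)$, and we put $S=C_Q(U/C)$. If $C_1\ne C$, we put $S=C_{C_1}(U/C)$. In both cases Lemma \ref{fixed} shows that $S$ is rigid, and
$$C<S\le C_Q(U/C).$$

{\em Fixed points in $M/W$.} The group $C_M(S/N)$ is rigid and contains $W$. Its almost centralizer in $Q$ contains $S>C$, so (\ref{max}) forces $C_M(S/N)=W$. Let $t\in C_M(J/W)$ and $u\in U$. For all $s\in S$ we have $s^u\in sC$, so (\ref{pair}) gives
$$[t^u,s]\equiv[t^u,s^u]\equiv[t,s].$$
Hence $t^ut^{-1}\in C_M(S/N)=W$. This shows $C_M(J/W)=C_M(U/W)$, contradicting (\ref{inf}).
\end{proof}

\begin{proposition}\label{envelope}
The group $U$ is contained in a soluble rigid subgroup $E\in\cN$.
\end{proposition}
\begin{proof}
Note that a group which is soluble-by-finite modulo a finite normal subgroup is itself soluble-by-finite, as one sees by passing to the centralizer of that subgroup.

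Let $\cR$ be the family of rigid $R$ for which there is $D\in\cD$ with $R\unlhd D$ and $D/R$ soluble-by-finite. It contains $\cD$. It is closed under finite intersections, since $(D_1\cap D_2)/(R_1\cap R_2)$ embeds into $D_1/R_1\times D_2/R_2$. It is also closed under taking derived subgroups and characteristic subgroups of finite index. Choose $R\in\cR$ with $\C_G(R)$ maximal. Then
$$\C_G(R_1)=\C_G(R)\quad\text{for all $R_1\in\cR$ with $R_1\le R$.}$$
Intersecting with $D_0$ and then applying Remark \ref{centre}, we may assume that $R\le D_0$ and that $[R,W]$ is finite, where $W=\Z(R)$. Moreover, $\C_R(R\cap D)=W$ for all $D\in\cD$.

Suppose $R\ne W$, and take $T$ as in Lemma \ref{key}. The group of all $g\in N_G(T)\cap N_G(W)$ which act trivially on $T/W$ belongs to $\cD$. So its intersection $R_1$ with $R$ belongs to $\cR$. Now $[T,R_1,R_1]\le[W,R]$, and the three subgroup lemma yields $[T,R_1']\le[W,R]$. The latter group is finite, so $T\le\C_R(R_1')=W$, a contradiction.

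Thus $R=W$, and $R'=[R,W]$ is a finite member of $\cR$. Hence some $D\in\cD$ is soluble-by-finite. The group $E=\langle L\cap D\rangle$ is rigid and contains $U$. It is soluble and locally nilpotent by Fact \ref{engel}.
\end{proof}

\begin{corollary}\label{grow}
Let $U\in\cN$.
\begin{enumerate}
\item $U$ is soluble, and $U\langle x\rangle\in\cN$ whenever $x\in L$ normalizes $U$.
\item There are $E\in\cN$ containing $U$ and a finite $J\subseteq U$ such that for every $B\in\cN$ with $J\subseteq B\not\le U$, some $x\in(L\cap B)\setminus U$ normalizes $E$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $E$ be given by Proposition \ref{envelope}. Then $U\le E$ is soluble, hence so is $U\langle x\rangle$, and (1) follows from Fact \ref{engel}.

For (2), choose $J$ such that $Y(J)$ normalizes $E$. As $U$ is an $L$-subgroup, we may take $J\subseteq L\cap U$. Given $B$, pick $x_0\in(L\cap B)\setminus U$, and put $K=\langle J,x_0\rangle$ and $I=\langle L\cap U\cap K\rangle$. Then $K$ is a nilpotent $L$-subgroup and $J\subseteq I<K$. By Lemma \ref{norm} some $x\in(L\cap K)\setminus I$ normalizes $I$, and $x\notin U$ by the definition of $I$. Finally $J^x\cup J^{x^{-1}}\subseteq I\le U$, so $x\in Y(J)$.
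\end{proof}

We can now argue with maximal intersections, in the manner of Baer and Plotkin (see \cite{B57} and \cite[Section 3.1.2]{Ab}).

\begin{proposition}\label{local}
The group $\langle L\rangle$ is locally nilpotent.
\end{proposition}
\begin{proof}
By Zorn's lemma $\cN$ has a maximal element $A$, and $L\cap N_G(A)\subseteq A$ by Corollary \ref{grow}(1). Suppose $L\not\subseteq A$. For $B\in\cN$ put $I_B=\langle L\cap A\cap B\rangle$, and consider
$$\cI=\{I_B:B\in\cN,\ B\not\le A\}.$$
This family is non-empty, since we may take $B=\langle x\rangle$ with $x\in L\setminus A$.

Let $U$ be the union of a non-empty chain in $\cI$. Then $U\in\cN$ and $U\le A$; take $E$ and $J$ as in Corollary \ref{grow}(2). Some member $I_B$ of the chain, where $B\not\le A$, contains $J$. So some $x\in(L\cap B)\setminus U$ normalizes $E$. Here $x\notin A$, since otherwise $x\in I_B\le U$. Thus $E\langle x\rangle\in\cN$ is not contained in $A$, and $I_{E\langle x\rangle}\ge U$ is an upper bound for the chain in $\cI$.

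By Zorn's lemma $\cI$ has a maximal element, which we now call $U=I_B$, with $B\not\le A$. Note that $U\ne A$, as otherwise $A<B$. Apply Corollary \ref{grow}(2) to this $U$, once with $A$ and once with $B$. We obtain $E\in\cN$ containing $U$, normalized by some $a\in(L\cap A)\setminus U$ and by some $y\in(L\cap B)\setminus U$. Then $y\notin A$, so $y\notin N_G(A)$. By maximality of $U$,
\begin{equation}\label{inA}
\text{every member of $\cN$ which contains $U$ and $a$ is contained in $A$.}
\end{equation}
In particular $E\langle a\rangle\le A$.

The elements $[y,_ka]$ normalize $E$ and are eventually trivial. So one of them, say $g$, satisfies $g\notin N_G(A)$ and $[g,a]\in N_G(A)$. Then
$$a^g=a\,[g,a]^{-1}\in L\cap N_G(A)\subseteq A.$$
Therefore $A^{g^{-1}}$ contains $a$, as well as $E^{g^{-1}}=E\ge U$. By (\ref{inA}) we get $A^{g^{-1}}\le A$. But $A^{g^{-1}}$ is also maximal in $\cN$, so $g\in N_G(A)$, a contradiction.
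\end{proof}

It remains to describe the locally nilpotent $\Mb$-groups. For $\Mc$-groups the next proposition is contained in \cite{Bl,DW,W99}. For $\Mt$-groups, the assertions on solubility and nilpotency follow from \cite[Proposition 3.6 and Lemma 3.8]{HK} and Fact \ref{engel}. The claim in the proof plays the part of the lemmas on modules in \cite{DW,PW}.

\begin{proposition}\label{hyper}
A locally nilpotent $\Mb$-group $H$ is soluble and hypercentral. If it is generated by bounded left Engel elements, then it is nilpotent.
\end{proposition}
\begin{proof}
We apply the preceding results with $G=U=H$, so that rigid means normal and $\cD=\{H\}$. Solubility is Corollary \ref{grow}(1). If $H$ is generated by bounded left Engel elements, which we call the {\em bounded case}, then $H=\bar L(H)$ by Fact \ref{engel}.

For normal subgroups $B\le A$ of $H$, call $A/B$ {\em good} if $A/B\le Z_\alpha(H/B)$ for some ordinal $\alpha$, which in the bounded case we require to be finite. This depends only on $A/B$ as a group with $H$-action, and it is preserved under $H$-invariant subgroups, quotients and extensions. A finite section $A/B$ is good: some finitely generated, hence nilpotent, subgroup of $H/B$ contains it and induces on it the same automorphisms as $H$. We must show that $H$ is good.

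{\em Claim. If $W\unlhd H$, the group $W'$ is finite and $H/\C_H(W)$ is good, then $W$ is good.}

Otherwise choose a counterexample with $B=\C_H(W)$ maximal. By Proposition \ref{sym}, the normal subgroup $W_0=\C_W(B)$ has finite index in $W$, and $N=[W_0,B]$ is finite. So $V=W_0/N$ is not good. As $W'$ is finite, $W\le B$, and $V$ is an abelian group on which $B$ acts trivially. In particular $B\ne H$. Since $H/B$ is good, some $z\in H\setminus B$ is central modulo $B$.

Now $z-1$ is an $H$-endomorphism of $V$. Let $V_i=W_i/N$ be the kernel of $(z-1)^i$, for $i\ge1$. The group $\C_H(W_1)$ contains $B$ and $z$, so $W_1$ is good by maximality, and hence so is $V_1$. The map $(z-1)^i$ embeds $V_{i+1}/V_i$ into $V_1$ as an $H$-module, so all these factors are good. As $z$ is left Engel, $V=\bigcup_iV_i$, and in the bounded case $V=V_i$ for some $i$. Thus $V$ is good. This contradiction proves the claim.

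Among the $R\unlhd H$ with $H/R$ good, choose one with $\C_H(R)$ maximal. By Remark \ref{centre} we may assume that $[R,W]$ is finite, where $W=\Z(R)$. Then $W'$ is finite and $R\le\C_H(W)$, so $W$ is good by the claim. If $R=W$ we are done.

Otherwise Lemma \ref{key} provides $t\in R\setminus W$ with $[t,H]\le W$. As $W$ is central in $R$ modulo $[R,W]$, the map $r\mapsto[t,r]$ induces a homomorphism $R\to W/[R,W]$. It commutes with the action of $H$, because $t^h\in tW$ for all $h\in H$. So its kernel $R_1$ is normal in $H$, and $R/R_1$ is good. Hence $H/R_1$ is good, and $\C_H(R_1)=\C_H(R)$ by maximality. But $t\in\C_H(R_1)$ since $[R,W]$ is finite. Thus $t\in\Z(R)=W$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be an $\Mb$-group.
\begin{enumerate}
\item $L(G)=\HP(G)$, and this group is soluble and hypercentral.
\item $\bar L(G)=F(G)$, and this group is nilpotent and definable without parameters.
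\end{enumerate}
In particular, an Engel $\Mb$-group is hypercentral, and an $\Mb$-group generated by bounded left Engel elements is nilpotent.
\end{theorem}
\begin{proof}
The normal subgroup $\langle L(G)\rangle$ is locally nilpotent by Proposition \ref{local}. So $\langle L(G)\rangle\le\HP(G)\subseteq L(G)$, and (1) follows from Proposition \ref{hyper}.

The normal subgroup $\langle\bar L(G)\rangle$ is then locally nilpotent as well, and hence nilpotent by Proposition \ref{hyper}. So $\langle\bar L(G)\rangle\le F(G)\subseteq\bar L(G)$. If $F(G)$ has class $c$, it is defined by the formula $\forall g\ [g,_{c+1}x]=1$.
\end{proof}

We also obtain a theorem of Baer--Suzuki type.

\begin{corollary}
Let $x$ be an element of an $\Mb$-group $G$. If $\langle x,x^g\rangle$ is nilpotent for every $g\in G$, then the normal closure of $x$ is soluble and hypercentral.
\end{corollary}
\begin{proof}
Since $[g,x]\in\langle x,x^g\rangle$, the element $x$ is left Engel.
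\end{proof}

\section{Uniform bounds and simple theories}
For a fixed constant $m$, the condition $\Mt$ is expressed by a first-order sentence. Compactness therefore turns Theorem \ref{main} into a bound on the nilpotency class.

\begin{corollary}\label{bound}
For all $m,n<\omega$ there is $c<\omega$ such that, in any group satisfying $\Mt$ with constant $m$, the left $n$-Engel elements generate a nilpotent subgroup of class at most $c$.
\end{corollary}
\begin{proof}
Otherwise, for each $c$ there is such a group $G_c$ with left $n$-Engel elements $x_{c,0},\dots,x_{c,c}$ whose left-normed commutator is non-trivial. A non-principal ultraproduct of the $G_c$ satisfies $\Mt$. In it, the classes $x_i$ of the sequences $(x_{c,i}:c\ge i)$ are left $n$-Engel, and $[x_0,\dots,x_k]\ne1$ for every $k$. This contradicts Theorem \ref{main}(2).
\end{proof}

As in \cite{PW}, type-definable groups are taken in a sufficiently saturated model and have a relatively definable group law. Simplicity enters only through the following result.

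\begin{fact}[{\cite[Theorem 4.2.12]{W00}}]\label{simplecc}
A group type-definable in a simple theory satisfies $\Mt$.
\end{fact}

\begin{corollary}\label{simple}
Let $G$ be type-definable in a simple theory. Then
$$L(G)=\bar L(G)=\HP(G)=F(G),$$
and this group is nilpotent. Moreover, Theorem \ref{main} holds for every subgroup of $G$, definable or not. In particular, an $n$-Engel group with a simple theory is nilpotent.
\end{corollary}
\begin{proof}
By Fact \ref{simplecc}, all subgroups of $G$ are $\Mb$-groups. If $x\in L(G)$, the relatively definable sets $\{g\in G:[g,_nx]=1\}$ form an increasing chain which covers $G$. By saturation one of them equals $G$. So $L(G)=\bar L(G)$, and Theorem \ref{main} gives the equalities. For the last assertion, pass to a saturated elementary extension, which is still $n$-Engel.
\end{proof}

\begin{corollary}
A group of exponent dividing $2^k$ which is interpretable in a simple theory is nilpotent.
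\end{corollary}
\begin{proof}
We may assume the ambient model sufficiently saturated, and argue by induction on $k$, the case $k=0$ being trivial. An involution $x\in G$ satisfies $[g,_nx]=[g,x]^{(-2)^{n-1}}$ for $n\geq1$, so it is left Engel and lies in $F(G)$. By Theorem \ref{main} the quotient $G/F(G)$ is interpretable. Its exponent divides $2^{k-1}$, so it is nilpotent. Thus $G$ is a soluble $2$-group, hence locally finite and locally nilpotent. By Corollary \ref{simple}, $G=\HP(G)=F(G)$ is nilpotent.
\end{proof}

\end{document}
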